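# Laver-Genericity Revisited: $\mathsf{MM}^{++}$ and Self-Coding Towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper is about the relation between Martin's Maximum$^{++}$ and the Laver-generic large cardinal axioms that imply it. Fuchino, Gappo and Parente asked whether some reasonable assumption makes $\mathsf{MM}^{++}$ equivalent to the Laver-generic supercompactness axiom, and whether the latter refutes the Ground Axiom.

We answer both questions. If there are class many Woodin cardinals, then $\mathsf{MM}^{++}$ is equivalent to the Laver-generic supercompactness of $\aleph_2$ for stationary preserving posets, and even to its tight Laver-generic super almost-hugeness. Hence these axioms are consistent with the Ground Axiom. Under the same assumption, $\mathsf{MM}^{++}$ is also equivalent to the density of totally rigid presaturated towers, the property that led Viale to $\mathsf{MM}^{+++}$.

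The proof constructs a stationary tower whose generic filter is recorded by the cofinalities of ordinals. In a suitable presentation, this filter belongs to its own generic ultrapower.

*Keywords:* Laver-generic large cardinal, Martin's Maximum, stationary tower, Ground Axiom. *MSC2020:* 03E55, 03E57, 03E65.

**Contents**

1. Introduction and preliminaries
2. Cofinality patterns of elementary submodels
3. Self-coding towers
4. Laver-genericity under $\mathsf{MM}^{++}$
5. Further consequences and open questions

## 1. Introduction and preliminaries

Unexplained notation is that of [9], [10] and [11]. As in [10], a poset is a preorder with a largest element. The conditions of $\mathbb P*\dot{\mathbb Q}$ are the pairs $(p,\dot q)$ with $\dot q\in\mathrm{dom}(\dot{\mathbb Q})$ and $p\Vdash\dot q\in\dot{\mathbb Q}$. We speak of generic filters over $V$ as if they existed. $\mathsf{SSP}$ is the class of posets preserving stationary subsets of $\omega_1$.

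Our starting point is the following characterization.

**Theorem 1.1** (M. Viale [14]; see also [1, Section 1]). *Assume that there are class many Woodin cardinals. Then $\mathsf{MM}^{++}$ holds if and only if every $\mathbb P\in\mathsf{SSP}$ is absorbed by a presaturated tower.* □

Here $\mathsf{MM}^{++}$ is the statement:

> For any $\mathbb P\in\mathsf{SSP}$, any $\aleph_1$ dense subsets of $\mathbb P$, and any $\aleph_1$ names for stationary subsets of $\omega_1$, some filter on $\mathbb P$ meets the dense sets and interprets the names as stationary sets.

By a *presaturated tower* we mean the forcing given by a tower of normal ideals of inaccessible height $\delta$ whose generic ultrapower $j:V\to M$ has the following properties: $\mathrm{crit}(j)=\omega_2$, $j(\omega_2)=\delta$, and $M$ is closed under $\omega_1$-sequences in the extension. A poset $\mathbb T$ *absorbs* $\mathbb P$ if each $\mathbb T$-generic extension $V[G]$ contains a $(V,\mathbb P)$-generic $g$ such that the stationary subsets of $\omega_1$ in $V[g]$ remain stationary in $V[G]$.

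Laver-generic large cardinals were introduced by Fuchino, Ottenbreit Maschio Rodrigues and Sakai [8]. We use the definition of Fuchino, Gappo and Parente [7, Section 1]. For a class $\mathcal P$ of posets, $\kappa$ is *$\mathcal P$-Laver-gen. supercompact* if the following holds.

> **(1.1)** For all $\lambda>\kappa$ and $\mathbb P\in\mathcal P$ there is a $\mathbb P$-name $\dot{\mathbb Q}$ with $\Vdash_{\mathbb P}\dot{\mathbb Q}\in\mathcal P$ such that, for every $(V,\mathbb P*\dot{\mathbb Q})$-generic $H$, there is in $V[H]$ an elementary $j:V\to M$ with $M$ transitive, $\mathrm{crit}(j)=\kappa$, $j(\kappa)>\lambda$, and $\mathbb P,\ H,\ j''\lambda\in M$.

The word *tightly* adds the requirement $|\mathbb P*\dot{\mathbb Q}|\le j(\kappa)$. If moreover $j''\mu\in M$ for all $\mu<j(\kappa)$, we say *super almost-huge* in place of supercompact.

For $\mathcal P=\mathsf{SSP}$ and $\kappa=\omega_2$, (1.1) implies $\mathsf{MM}^{++}$. In [7] it is shown that $\mathsf{MM}^{++}$ does not imply the tight axiom for ultrahugeness, because that axiom refutes the Ground Axiom $\mathsf{GA}$, which says that $V$ has no proper ground. Two questions about supercompactness are left open there.

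- Does the (tight) Laver-generic supercompactness axiom refute $\mathsf{GA}$? (Problem 6.6)
- Is it equivalent to $\mathsf{MM}^{++}$ under some reasonable assumption? (Problem 6.7)

A related question appears in Viale [15]. A poset $\mathbb T\in\mathsf{SSP}$ is *totally rigid* if, for each complete Boolean algebra $\mathbb C\in\mathsf{SSP}$, there is at most one complete homomorphism $\mathrm{RO}(\mathbb T)\to\mathbb C$ with stationary preserving quotient. Viale asks whether the towers in Theorem 1.1 can be taken totally rigid. He introduces $\mathsf{MM}^{+++}$ as a slight strengthening of this assertion and forces it from a cardinal in the region of hugeness.

Our main result shows that all of this already follows from $\mathsf{MM}^{++}$.

**Theorem 1.2.** *Assume that there are class many Woodin cardinals. Then the following are equivalent.*

(a) *$\mathsf{MM}^{++}$.*

(b) *$\omega_2$ is $\mathsf{SSP}$-Laver-gen. supercompact.*

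(c) *$\omega_2$ is tightly $\mathsf{SSP}$-Laver-gen. super almost-huge.*

(d) *Every $\mathbb P\in\mathsf{SSP}$ is absorbed by a totally rigid presaturated tower.*

This answers Problem 6.7. The answer to Problem 6.6 is then negative (Corollary 5.2).

The clause of (1.1) that Theorem 1.1 does not provide is $H\in M$. The ultrapower by a tower contains every proper initial segment of the generic filter, but there is no reason for it to contain the whole filter. It does, however, compute the cofinalities of ordinals below $\delta$ correctly. We therefore restrict the tower to models whose cofinalities record the conditions to which they belong. The work lies in showing that the restricted tower is still presaturated and that these records are dense in it.

The presaturation proof adapts Woodin's end-extension argument; see [11], and [3] for models of size $\aleph_1$. The use of irreversible choices to make a poset rigid goes back to the freezing arguments of Asperó and Viale [15].

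The scope of the theorem is limited in two ways. First, the clause $\mathbb P*\dot{\mathbb Q}\in M$ is sometimes added to (1.1), as in [7, Section 2.3]. We do not obtain this clause. The distinction matters: the extended version of Fuchino [6] states, as Theorem 7.1(1), that $\mathsf{MM}^{++}$ does not imply the Laver-generic axiom for supercompactness. For the definition (1.1), Theorem 1.2 shows that no model with class many Woodin cardinals witnesses such a separation. Second, we do not decide whether $\mathsf{MM}^{++}$ implies $\mathsf{MM}^{+++}$ itself, or the generic absoluteness of $L(\mathrm{On}^{\omega_1})$.

We now fix the tools that we use. A set $X$ is *small* if $\omega_1\subseteq X$ and $|X|=\aleph_1$. A set $S\subseteq\mathcal P(V_\gamma)$ is *stationary* if for each $F:V_\gamma^{<\omega}\to V_\gamma$ some member of $S$ is closed under $F$. Throughout, $\theta$ is a sufficiently large regular cardinal. Besides the pressing down lemma, we use two standard facts.

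> **(1.2)** If $S\subseteq\mathcal P(V_\gamma)$ is a stationary set of small sets, then every countable subset of $\mathcal H(\theta)$ is contained in a small $X\prec\mathcal H(\theta)$ with $X\cap V_\gamma\in S$.

> **(1.3)** If $S\subseteq\mathcal P(V_\gamma)$ is nonstationary and $\gamma,S\in X\prec\mathcal H(\theta)$, then $X\cap V_\gamma\notin S$.

A filter $g$ on $\mathbb P\cap y$ is *$(y,\mathbb P)$-correct* if it meets every dense subset of $\mathbb P$ that lies in $y$, and
$$\{\xi<\omega_1:\exists p\in g\ (p\Vdash\check\xi\in\dot S)\}$$
is stationary for each name $\dot S\in y$ for a stationary subset of $\omega_1$.

**Lemma 1.3** (Woodin [16, Theorem 2.53]; for this form see [14], [15]). *Assume $\mathsf{MM}^{++}$. Let $\beta$ be inaccessible, $\mathbb P\in\mathsf{SSP}\cap V_\beta$ and $p\in\mathbb P$. Then stationarily many small $y\prec V_\beta$ have a $(y,\mathbb P)$-correct filter containing $p$.* □

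Let $\beta$ be inaccessible and $p_0\in\mathbb P\in V_\beta$. A *base for $\mathbb P$ below $p_0$* consists of a set $\mathcal B$ of small subsets of $V_\beta$ and, for each $y\in\mathcal B$, a $(y,\mathbb P)$-correct filter $g_y\ni p_0$, such that
$$\mathcal B_p:=\{y\in\mathcal B:p\in g_y\}\ \text{ is stationary for every }p\le p_0 .$$

**Lemma 1.4.** *Assume $\mathsf{MM}^{++}$. Let $\beta$ be inaccessible and $\mathbb P\in\mathsf{SSP}\cap V_\beta$. Then there is a base for $\mathbb P$ below $p_0$ for densely many $p_0$.*

**Proof.** Given $p$, let $\mathcal B$ be the stationary set of Lemma 1.3, and choose correct filters $g_y\ni p$. Let $D=\{q\le p:\mathcal B_q\text{ is nonstationary}\}$.

Suppose that $D$ is dense below $p$. Take $X\prec\mathcal H(\theta)$ containing all these objects, with $y:=X\cap V_\beta\in\mathcal B$. Then $g_y$ contains some $q\in D$. Thus $y\in\mathcal B_q\in X$, contradicting (1.3).

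So some $p_0\le p$ has no extension in $D$. The set $\mathcal B_{p_0}$, with the same filters, is a base below $p_0$. □ (Lemma 1.4)

## 2. Cofinality patterns of elementary submodels

For a set $X$ and an ordinal $\mu$, write
$$\mathrm{cf}_X(\mu):=\mathrm{cf}(\mathrm{otp}(X\cap\mu)).$$
For $X\prec\mathcal H(\theta)$ and $A\subseteq B\in X$, let
$$X[A]:=\{f(a):f\in X\text{ a function},\ a\in A^{<\omega}\cap\mathrm{dom}(f)\}.$$
This is the least elementary submodel of $\mathcal H(\theta)$ containing $X\cup A$. The next lemma is folklore.

**Lemma 2.1.** *Let $X\prec\mathcal H(\theta)$ and let $\mu\in X$ be regular and uncountable.*

(1) *If $A\subseteq B\in X$ and $|B|<\mu$, then $\sup(X[A]\cap\mu)=\sup(X\cap\mu)$.*

(2) *Suppose that $U\in X$ is a normal measure on $\mu$ and $\eta\in\bigcap(U\cap X)$. Then $\eta\ge\sup(X\cap\mu)$, and $X[\{\eta\}]\cap V_\rho=X\cap V_\rho$ for all $\rho\in X\cap\mu$.*

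**Proof.** (1): For $f\in X$, the ordinal $\sup(f''B^{<\omega}\cap\mu)$ lies in $X\cap\mu$.

(2): The first claim holds because $U$ contains all final segments of $\mu$. If $f\in X$ and $f(\eta)\in V_\rho$, then $f$ takes values in $V_\rho$ on a set in $U$. Since $|V_\rho|<\mu$, it is constant on a set in $U\cap X$. Hence $f(\eta)\in X$. □ (Lemma 2.1)

Above any given level, we can prescribe the cofinalities at measurable cardinals.

**Lemma 2.2.** *Let $\omega_1<\gamma<\delta$, with $\gamma$ a limit ordinal. Let $X\prec\mathcal H(\theta)$ be small with $\gamma,\delta\in X$, let $x\subseteq X$ be countable, and let $W$ be any set of measurable cardinals in $(\gamma,\delta)$. Then there is a small $X'\prec\mathcal H(\theta)$ such that $x\subseteq X'$, $X'\cap V_\gamma=X\cap V_\gamma$, and for every regular $\mu\in X'$ with $|V_\gamma|<\mu<\delta$,*
$$\mathrm{cf}_{X'}(\mu)=\begin{cases}\omega_1&\text{if }\mu\in W,\\ \omega&\text{otherwise.}\end{cases}$$

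**Proof.** Let $y=X\cap V_\gamma$, and take a countable $N\prec X$ containing $x\cup\{\gamma,\delta\}$. Put $X_0=N[y]$. Since $X_0\subseteq X$, we have $X_0\cap V_\gamma=y$.

We build a continuous chain $\langle X_\xi:\xi\le\omega_1\rangle$ of small models. At step $\xi$, choose $\mu_\xi\in W\cap X_\xi$, a normal measure $U_\xi\in X_\xi$ on $\mu_\xi$, and $\eta_\xi\in\bigcap(U_\xi\cap X_\xi)$. Let $X_{\xi+1}=X_\xi[\{\eta_\xi\}]$. If $W\cap X_\xi=\emptyset$, we do nothing. By bookkeeping, arrange that each $\mu\in W\cap X_{\omega_1}$ is chosen at cofinally many steps.

Let $X'=X_{\omega_1}$. By Lemma 2.1(2), $X'\cap V_\gamma=y$. If $\mu\in W\cap X'$, then $\sup(X_\xi\cap\mu)$ increases at cofinally many steps, so $\mathrm{cf}_{X'}(\mu)=\omega_1$.

Now suppose that $\mu\in X_\xi\setminus W$ is regular, where $\xi<\omega_1$ and $|V_\gamma|<\mu<\delta$. The model $X_\xi$ is generated by $N$, $y$ and countably many ordinals $\eta_\zeta$. So $X_\xi=N'[y]$ for some countable $N'\prec\mathcal H(\theta)$ with $\mu,\gamma\in N'$. By Lemma 2.1(1), $\sup(X_\xi\cap\mu)=\sup(N'\cap\mu)$, which has cofinality $\omega$.

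No later step $\zeta$ changes this supremum. This follows from Lemma 2.1(1) if $\mu_\zeta<\mu$, and from Lemma 2.1(2) if $\mu_\zeta>\mu$. Hence $\mathrm{cf}_{X'}(\mu)=\omega$. □ (Lemma 2.2)

## 3. Self-coding towers

No forcing axiom is assumed in this section. We fix a Woodin cardinal $\delta$, an inaccessible $\beta<\delta$, a poset $\mathbb P\in V_\beta$, and a base $\mathcal B$, $\langle g_y:y\in\mathcal B\rangle$ for $\mathbb P$ below some $p_0$. When $X\cap V_\beta\in\mathcal B$, we write $g_X$ for $g_{X\cap V_\beta}$.

### 3.1. Definition of the tower

Let $\nu$ be the least measurable cardinal above $\beta$. A *level* is an ordinal $\gamma\in(\nu,\delta)$ of cofinality $\omega$.

To each pair $(\gamma,S)$, where $\gamma$ is a level and $S\subseteq\mathcal P(V_\gamma)$, assign a measurable cardinal $\mu\in(\gamma,\delta)$ that is not a limit of measurable cardinals. Do this injectively. This is possible because there are $\delta$ pairs, and such cardinals are cofinal in $\delta$. Call the assigned cardinals *coding points*, and write $(\gamma_\mu,S_\mu)$ for the pair coded by $\mu$.

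We define sets $\mathcal K_\gamma$ for $\nu<\gamma<\delta$ by recursion, together with two auxiliary notions. Let $\mathcal K_\gamma$ consist of the small $X\subseteq V_\gamma$ with $X\cap V_\beta\in\mathcal B$ such that:

> **(3.1)** For every active $\mu\in X$, if $\mathrm{cf}_X(\mu)\ne\mathrm{cf}_X(\nu)$, then $X\cap V_{\gamma_\mu}\in S_\mu$.

A set $S\subseteq\mathcal K_\gamma$ is *full* if $\{X\in S:p\in g_X\}$ is stationary for every $p\le p_0$. A coding point $\mu$ is *active* if $S_\mu$ is a full subset of $\mathcal K_{\gamma_\mu}$. The recursion is well defined since $\gamma_\mu<\mu$.

The requirement (3.1) at $\mu$ depends only on $X\cap V_\mu$. In particular, if $X\in\mathcal K_{\gamma'}$ and $\nu<\gamma<\gamma'$, then $X\cap V_\gamma\in\mathcal K_\gamma$.

**Lemma 3.1.** *Let $\gamma<\gamma'$ be levels.*

(1) *If $S\subseteq\mathcal K_\gamma$ is stationary, so is $\{X\in\mathcal K_{\gamma'}:X\cap V_\gamma\in S\}$.*

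(2) *For each $p\le p_0$, the set $\{X\in\mathcal K_\gamma:p\in g_X\}$ is stationary.*

**Proof.** (1): Given $F:V_{\gamma'}^{<\omega}\to V_{\gamma'}$, take a small $X\prec\mathcal H(\theta)$ containing $F,\nu,\gamma,\gamma',\delta$ with $X\cap V_\gamma\in S$. Apply Lemma 2.2 at $\gamma$, keeping these parameters. Use $W=\emptyset$ if $\mathrm{cf}_X(\nu)=\omega$. Otherwise let $W$ contain all measurable cardinals in $(\gamma,\delta)$.

In the resulting $X'$, every coding point $\mu>\gamma$ satisfies $\mathrm{cf}_{X'}(\mu)=\mathrm{cf}_{X'}(\nu)$. At coding points below $\gamma$, (3.1) holds because $X'\cap V_\gamma\in S$. So $X'\cap V_{\gamma'}$ belongs to the required set and is closed under $F$.

(2): Argue in the same way, starting from $X\cap V_\beta\in\mathcal B_p$ and applying Lemma 2.2 at $\beta$ with $W=\emptyset$. □ (Lemma 3.1)

Let $\mathbb T$ be the set of pairs $(\gamma,S)$, where $\gamma$ is a level and $S\subseteq\mathcal K_\gamma$ is stationary. Order it by
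$$(\gamma',S')\le(\gamma,S)\iff\gamma'\ge\gamma\text{ and }X\cap V_\gamma\in S\text{ for all }X\in S'.$$
By Lemma 3.1, the nonstationary ideals restricted to the sets $\mathcal K_\gamma$, for levels $\gamma$, form a tower of normal ideals. The poset $\mathbb T$ is its forcing.

The usual facts about such towers apply (see [2], [11]). A generic $G\subseteq\mathbb T$ gives coherent, fine, $V$-normal $V$-ultrafilters
$$U_\gamma=\{S\in V:S\subseteq\mathcal P(V_\gamma),\ (\gamma,S\cap\mathcal K_\gamma)\in G\}.$$
Let $j:V\to M$ be the direct limit of their ultrapowers. Then $[\mathrm{id}]_{U_\gamma}=j''V_\gamma$, and

> **(3.2)** $[X\mapsto\mathrm{otp}(X\cap\alpha)]_{U_\gamma}=\alpha$ for all $\alpha<\gamma$.

Since the $U_\gamma$ concentrate on small sets, $\mathrm{crit}(j)=\omega_2$, and every ordinal below $\delta$ has cardinality at most $\aleph_1$ in $M$.

### 3.2. Presaturation

A set $X$ *captures* $A\subseteq\mathbb T$ if there is $(\eta,S)\in A\cap X$ with $X\cap V_\eta\in S$. A set $y'\supseteq y$ *end-extends* $y$ if $y'\cap V_\rho=y\cap V_\rho$ for every ordinal $\rho\in y$.

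Let $\gamma\in(\nu,\delta)$ be inaccessible, let $y\in\mathcal K_\gamma$, and let $\Phi$ be a countable set of functions $V_\gamma^{<\omega}\to V_\gamma$. The pair $(y,\Phi)$ is *$A$-extendible* if some $y'\in\mathcal K_\gamma$ end-extends $y$, is closed under $\Phi$, and captures $A$.

Let $\mathrm{Bad}(\gamma,A)$ be the set of $x\in\mathcal K_{\gamma+\omega}$ for which there is such a $\Phi\subseteq x$ with $(x\cap V_\gamma,\Phi)$ not $A$-extendible.

**Lemma 3.2.** *Let $\langle A_\xi:\xi<\omega_1\rangle$ be maximal antichains of $\mathbb T$. Then there are arbitrarily large inaccessible $\gamma<\delta$, none of them coding points, such that every $\mathrm{Bad}(\gamma,A_\xi)$ is nonstationary.*

**Proof.** Let $\Pi\subseteq V_\delta$ code the assignment of coding points and the sequences $\langle\mathcal K_\gamma:\nu<\gamma<\delta\rangle$ and $\langle A_\xi:\xi<\omega_1\rangle$. Since $\delta$ is Woodin, there are arbitrarily large $\gamma\in(\nu,\delta)$ with the following property [9, Theorem 26.14].

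> **(3.3)** For every inaccessible $\rho\in(\gamma,\delta)$ there is an elementary $k:V\to V'$ with $\mathrm{crit}(k)=\gamma$, $k(\gamma)\ge\rho$, $V_\rho\subseteq V'$ and $k(\Pi)\cap V_\rho=\Pi\cap V_\rho$.

By passing to the derived extender of length $\rho$, we may assume that $V'$ is closed under $\omega_1$-sequences. Such a $\gamma$ is a limit of measurable cardinals, so it is not a coding point.

Fix $A=A_\xi$, and suppose that $a:=\mathrm{Bad}(\gamma,A)$ is stationary. Then $(\gamma+\omega,a)\in\mathbb T$, so it is compatible with some $(\eta,S)\in A$. By Lemma 3.1, there is a common extension $(\eta^*,S^*)$ with $\eta^*>\eta$. Take $k$ as in (3.3) for some $\rho>\eta^*$.

Let $\chi\gg\theta$ be regular. By (1.2), choose a small $Y\prec\mathcal H(\chi)$ with $Y\cap V_{\eta^*}\in S^*$ that contains
$$\nu,\quad\gamma,\quad\eta^*,\quad(\eta,S),\quad k\restriction V_{\gamma+\omega},\quad k(\delta),\quad k(\mathcal H(\theta)).$$
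Then $x:=Y\cap V_{\gamma+\omega}$ lies in $a$. Let $\Phi\subseteq x$ witness this, and put $y=x\cap V_\gamma$. Note that $k(y)=y$ and $k(\Phi)=k''\Phi\subseteq Y$.

The set $X:=Y\cap k(\mathcal H(\theta))$ is a small elementary submodel of $k(\mathcal H(\theta))$. It belongs to $V'$, and $X\cap V_{\eta^*}=Y\cap V_{\eta^*}$.

Inside $V'$, apply Lemma 2.2 to $X$ at $\eta^*$, keeping the countable set $k''\Phi\cup\{k(\gamma)\}$. Let $W$ be empty or consist of all measurable cardinals in $(\eta^*,k(\delta))$, according as $\mathrm{cf}_X(\nu)$ is $\omega$ or $\omega_1$. Call the result $X'$, and let $y'=X'\cap k(V_\gamma)$. Then the following hold in $V'$.

- $y'\in k(\mathcal K_\gamma)$. Indeed, $y'\cap V_{\eta^*}=Y\cap V_{\eta^*}$ lies in $\mathcal K_{\eta^*}$, which $V$ and $V'$ compute alike. Every coding point $\mu\in y'$ above $\eta^*$ has $\mathrm{cf}_{y'}(\mu)=\mathrm{cf}_{y'}(\nu)$.
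- $y'$ end-extends $y$, because $y'\cap V_\gamma=y$.
- $y'$ is closed under $k(\Phi)$.
- $y'$ captures $k(A)$, as witnessed by $(\eta,S)$.

Thus $(k(y),k(\Phi))$ is $k(A)$-extendible in $V'$. By elementarity $(y,\Phi)$ is $A$-extendible, contradicting the choice of $\Phi$. □ (Lemma 3.2)

**Lemma 3.3.** *Let $\langle A_\xi:\xi<\omega_1\rangle$ be maximal antichains of $\mathbb T$. Then densely many conditions $(\gamma^*,S^*)$ have the property that every $X\in S^*$ captures every $A_\xi$.*

**Proof.** Given $(\gamma_0,S_0)\in\mathbb T$, take $\gamma>\gamma_0$ as in Lemma 3.2. Let $S^*$ be the set of $X\in\mathcal K_{\gamma+\omega}$ such that $X\cap V_{\gamma_0}\in S_0$ and $X$ captures every $A_\xi$. It suffices to show that $S^*$ is stationary.

Fix $F:V_{\gamma+\omega}^{<\omega}\to V_{\gamma+\omega}$. By Lemma 3.1 and (1.2), there is a small $X\prec\mathcal H(\theta)$ with $X\cap V_{\gamma+\omega}\in\mathcal K_{\gamma+\omega}$ and $X\cap V_{\gamma_0}\in S_0$ that contains
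$$F,\quad\beta,\quad\gamma_0,\quad\gamma,\quad\langle\mathrm{Bad}(\gamma,A_\xi):\xi<\omega_1\rangle .$$
Take a countable $N\prec X$ containing these parameters. Let $\Phi$ be the set of functions $V_\gamma^{<\omega}\to V_\gamma$ in $N$.

If $y\in\mathcal K_\gamma$ is closed under $\Phi$, then $N[y]\cap V_\gamma=y$. There are no coding points in $[\gamma,\gamma+\omega)$, so we also have

> **(3.4)** $N[y]\cap V_{\gamma+\omega}\in\mathcal K_{\gamma+\omega}$.

We build a continuous chain of end-extensions $\langle y_\xi:\xi\le\omega_1\rangle$ in $\mathcal K_\gamma$, each closed under $\Phi$. Start with $y_0=X\cap V_\gamma$.

Suppose that $y_\xi$ is given. Since $\xi\in y_\xi$, the nonstationary set $\mathrm{Bad}(\gamma,A_\xi)$ belongs to $N[y_\xi]$. By (1.3) and (3.4), $(y_\xi,\Phi)$ is $A_\xi$-extendible. Let $y_{\xi+1}$ be a witness.

At limit stages take unions. These remain in $\mathcal K_\gamma$, because once $\mu\in y_\xi$, the trace on $V_\mu$ never changes. For the same reason the traces on $V_\beta$ and $V_{\gamma_0}$ never change, and a captured antichain stays captured.

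Hence $N[y_{\omega_1}]\cap V_{\gamma+\omega}$ belongs to $S^*$, and it is closed under $F$. □ (Lemma 3.3)

**Proposition 3.4.** *$\mathbb T$ is a presaturated tower of height $\delta$, and $\mathbb T\in\mathsf{SSP}$.*

**Proof.** Let $\tau$ name an $\omega_1$-sequence of elements of the generic ultrapower. For each $\xi$, choose a maximal antichain $A_\xi$ such that each $c=(\eta,S)\in A_\xi$ forces $\tau(\xi)=[f_{\xi,c}]$ for some function $f_{\xi,c}$ on $\mathcal P(V_\eta)$.

By Lemma 3.3, $G$ contains a condition $(\gamma^*,S^*)$ all of whose members capture every $A_\xi$. For $X\in S^*$, let $c_\xi(X)\in A_\xi\cap X$ witness this, and let $\eta_\xi(X)$ be its level. Define
$$f(X)=\big\langle f_{\xi,c_\xi(X)}(X\cap V_{\eta_\xi(X)}):\xi<\omega_1\big\rangle .$$
By normality, each function $c_\xi$ is constant on a set in $U_{\gamma^*}$. Its constant value belongs to $G\cap A_\xi\cap V_{\gamma^*}$. So $[f]$ represents $\tau^G$.

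Thus $M$ is closed under $\omega_1$-sequences, and in particular it is well founded. The argument also shows that each $A_\xi$ is met inside $V_{\gamma^*}$. Applying this to antichains that decide the values of a function $\omega_1\to\delta$, we see that every such function is bounded. Hence $\delta=\omega_2^{V[G]}=\omega_2^M=j(\omega_2)$.

Finally, if $S\subseteq\omega_1$ is stationary in $V$, then $S=j(S)$ is stationary in $M$. Since $M$ contains all subsets of $\omega_1$ from $V[G]$, the set $S$ is stationary in $V[G]$. □ (Proposition 3.4)

### 3.3. Reading the generic filter from cofinalities

**Lemma 3.5.** *Let $\mathbb R\in V_\beta$ be a poset, and let $h_y$ be a $(y,\mathbb R)$-correct filter for each $y\in\mathcal B$. For a $(V,\mathbb T)$-generic $G$ and any level $\gamma$, put*
$$h=\{r\in\mathbb R:\{X\in\mathcal K_\gamma:r\in h_{X\cap V_\beta}\}\in U_\gamma\}.$$
*Then $h$ is $(V,\mathbb R)$-generic, $\mathbb R,h\in M$, and every stationary subset of $\omega_1$ in $V[h]$ is stationary in $V[G]$.*

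**Proof.** By Łoś's theorem, $h^*=[X\mapsto h_{X\cap V_\beta}]$ is a $(j''V_\beta,j(\mathbb R))$-correct filter in $M$, and $h^*=j''h$. So $h$ is a generic filter. Collapsing $j''V_\beta$ in $M$ shows that $\mathbb R,h\in M$.

Each stationary subset of $\omega_1$ in $V[h]$ is $\dot S^h$ for some name $\dot S\in V_\beta$ that is forced to be stationary. The interpretation of $j(\dot S)$ by $h^*$ is $\dot S^h$. Hence this set is stationary in $M$, and so in $V[G]$. □ (Lemma 3.5)

Let $\dot g$ name the filter that Lemma 3.5 produces from $\langle g_y:y\in\mathcal B\rangle$. Let $\mathbb B=\mathrm{RO}(\mathbb T)$. By Lemma 3.1(2), $[\![p\in\dot g]\!]\ne0$ for all $p\le p_0$. Thus $\mathbb B$ is forcing equivalent to $\mathbb P\restriction p_0$ followed by the quotient $\mathbb B/g$.

Define in $V$
$$Z=\{0\}\cup\{\alpha\in(\nu,\delta):\alpha\text{ is a limit ordinal and }\mathrm{cf}(\alpha)\ne\nu\}.$$
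Put $c_0=1_{\mathbb B}$, and for the other $\alpha\in Z$ put
$$c_\alpha=[\![\,\mathrm{cf}(\check\alpha)\ne\mathrm{cf}(\check\nu)\,]\!]\in\mathbb B .$$
By (3.2) and Proposition 3.4, for every limit ordinal $\mu$ below a level $\gamma$,

> **(3.5)** $\mathrm{cf}^{V[G]}(\mu)\ne\mathrm{cf}^{V[G]}(\nu)$ if and only if $\{X:\mathrm{cf}_X(\mu)\ne\mathrm{cf}_X(\nu)\}\in U_\gamma$.

The comparison with $\nu$, and the restriction to full sets, are designed to make the next lemma true. It will let us use the same set $Z$ of conditions for every $g$.

**Lemma 3.6.** *For all $\alpha\in Z$ and $p\le p_0$, we have $c_\alpha\wedge[\![p\in\dot g]\!]\ne0$.*

**Proof.** We may assume $\alpha\ne0$. Let $\mu=\mathrm{cf}(\alpha)$, so $\mu\ne\nu$, and fix a level $\gamma'>\mu$. By (3.5), it suffices to show that
$$\{X\in\mathcal K_{\gamma'}:p\in g_X,\ \mathrm{cf}_X(\mu)\ne\mathrm{cf}_X(\nu)\}$$
is stationary.

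Fix $F:V_{\gamma'}^{<\omega}\to V_{\gamma'}$. In each case below we choose a small $X\prec\mathcal H(\theta)$ containing $F,\mu,\nu,\gamma',\delta$ and a limit ordinal $\gamma$. We then apply Lemma 2.2 at $\gamma$, keeping these parameters. Write $\mathrm{Meas}$ for the set of measurable cardinals in $(\gamma,\delta)$.

*Case 1: $\mu<\nu$.* Choose $\gamma$ with $\max\{\beta,\mu\}<\gamma<\nu$, and choose $X$ with $X\cap V_\beta\in\mathcal B_p$. Let $W=\mathrm{Meas}$ if $\mathrm{cf}_X(\mu)=\omega$, and $W=\emptyset$ otherwise. In $X'$, the cardinal $\nu$ and all coding points have the same cofinality, which differs from that of $\mu$.

*Case 2: $\mu>\nu$ and $\mu$ is not an active coding point.* Let $\gamma=\beta$, and choose $X$ with $X\cap V_\beta\in\mathcal B_p$. Let $W=\mathrm{Meas}\setminus\{\mu\}$. In $X'$, the cardinal $\mu$ has cofinality $\omega$, while $\nu$ and all active coding points have cofinality $\omega_1$.

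*Case 3: $\mu$ is active.* Let $\gamma=\gamma_\mu$. Since $S_\mu$ is full, we can choose $X$ with $X\cap V_\gamma\in S_\mu$ and $p\in g_X$. Let $W=\{\mu\}$ if $\mathrm{cf}_X(\nu)=\omega$, and $W=\mathrm{Meas}\setminus\{\mu\}$ otherwise. In $X'$, the only coding point above $\gamma$ whose cofinality differs from that of $\nu$ is $\mu$. At $\mu$ and below $\gamma$, (3.1) holds because $X'\cap V_\gamma\in S_\mu\subseteq\mathcal K_\gamma$.

In all three cases, $X'\cap V_{\gamma'}$ lies in the displayed set and is closed under $F$. □ (Lemma 3.6)

**Proposition 3.7.** *Let $g$ be $(V,\mathbb P)$-generic with $p_0\in g$. Then $\{c_\alpha/g:\alpha\in Z\}$ is a dense set of nonzero elements of $\mathbb B/g$.*

**Proof.** The elements are nonzero by Lemma 3.6. For density, suppose that $(\gamma,S)\in\mathbb T$ is nonzero in $\mathbb B/g$. Define in $V$
$$D=\{p\le p_0:\{X\in S:p\in g_X\}\text{ is nonstationary}\},$$
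$$S^+=S\cup\{X\in\mathcal K_\gamma:g_X\cap D\ne\emptyset\}.$$
If $p\in D$, then $(\gamma,S)$ forces $p\notin\dot g$. Hence $g\cap D=\emptyset$.

The set $S^+$ is full. For $p\notin D$ this is witnessed by $S$, and for $p\in D$ it follows from Lemma 3.1(2). So the coding point $\mu$ assigned to $(\gamma,S^+)$ is active. Also $\mu\in Z$.

Let $G$ be any generic with $\dot g^G=g$ and $c_\mu\in G$. By (3.5), fineness and (3.1), we have $S^+\in U_\gamma$. If $S\notin U_\gamma$, then $\{X:g_X\cap D\ne\emptyset\}\in U_\gamma$. Normality would then give $g\cap D\ne\emptyset$, which is false. Thus $(\gamma,S)\in G$.

This shows that $c_\mu/g\le(\gamma,S)/g$. □ (Proposition 3.7)

## 4. Laver-genericity under $\mathsf{MM}^{++}$

We first state what the construction gives for a single Woodin cardinal.

**Theorem 4.1.** *Assume $\mathsf{MM}^{++}$. Let $\delta$ be Woodin and $\mathbb P\in\mathsf{SSP}\cap V_\delta$. Then there is a $\mathbb P$-name $\dot{\mathbb Q}$ with $\Vdash_{\mathbb P}\dot{\mathbb Q}\in\mathsf{SSP}$ and $|\mathbb P*\dot{\mathbb Q}|=\delta$ such that, for every $(V,\mathbb P*\dot{\mathbb Q})$-generic $H$, there is in $V[H]$ an elementary $j:V\to M$ satisfying:*

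(1) *$\mathrm{crit}(j)=\omega_2$ and $j(\omega_2)=\delta=\omega_2^{V[H]}$;*

(2) *$M$ is transitive and closed under ${<}\delta$-sequences in $V[H]$;*

(3) *$\mathbb P,H\in M$.*

**Proof.** Fix an inaccessible $\beta<\delta$ with $\mathbb P\in V_\beta$. By Lemma 1.4, there is a maximal antichain $I\subseteq\mathbb P$ such that $\mathbb P$ has a base below each $p_0\in I$.

For each $p_0\in I$, carry out the construction of Section 3. This gives an algebra $\mathbb B^{p_0}$ and elements $c^{p_0}_\alpha$. The cardinal $\nu$ and the set $Z$ depend only on $\beta$ and $\delta$, so they are the same for all $p_0$.

Let $\dot{\mathbb Q}$ have underlying set $\check Z$ and largest element $\check0$. Given a generic $g$, with $g\cap I=\{p_0\}$, its preorder is
$$\alpha\le\alpha'\iff c^{p_0}_\alpha/g\le c^{p_0}_{\alpha'}/g .$$
The underlying set of $\mathbb P*\dot{\mathbb Q}$ is $\mathbb P\times\{\check\alpha:\alpha\in Z\}$, which has size $\delta$. By Proposition 3.7, $\dot{\mathbb Q}^g$ is forcing equivalent to $\mathbb B^{p_0}/g$. By Lemma 3.5, it preserves stationary subsets of $\omega_1$ over $V[g]$.

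Let $H$ be $(V,\mathbb P*\dot{\mathbb Q})$-generic, with first coordinate $g$ and $g\cap I=\{p_0\}$. Then $V[H]=V[G]$ for a $(V,\mathbb B^{p_0})$-generic $G$ with $\dot g^G=g$, and
$$H=g\times\{\check\alpha:\alpha\in Z,\ c^{p_0}_\alpha\in G\}.$$
Let $j:V\to M$ be the generic ultrapower by $G$. Proposition 3.4 gives (1) and (2), and Lemma 3.5 gives $\mathbb P,g\in M$.

A limit ordinal of $V$-cofinality $\nu$ has the same cofinality as $\nu$ in $V[G]$. Therefore
$$\{\alpha\in Z:c^{p_0}_\alpha\in G\}=\{0\}\cup\{\alpha\in(\nu,\delta):\alpha\text{ limit},\ \mathrm{cf}^{V[G]}(\alpha)\ne\mathrm{cf}^{V[G]}(\nu)\}.$$
The right-hand side does not mention $Z$. By (2), $M$ computes these cofinalities correctly, so this set belongs to $M$. Check names are absolute, and hence $H\in M$. □ (Theorem 4.1)

**Theorem 4.2.** *Assume $\mathsf{MM}^{++}$. Let $\delta$ be Woodin and $\mathbb P\in\mathsf{SSP}\cap V_\delta$. Then $\mathbb P$ is absorbed by a presaturated tower $\mathbb T$ of height $\delta$ such that:*

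(1) *for every $(V,\mathbb T)$-generic $G$, we have $V[G]=V[E]$, where $E=\{\alpha<\delta:\mathrm{cf}^{V[G]}(\alpha)=\omega\}$;*

(2) *an outer model of $V$ with the same $\omega_1$ contains at most one $(V,\mathbb T)$-generic filter.*

*In particular, $\mathbb T$ is totally rigid.*

**Proof.** Choose an inaccessible $\beta<\delta$ with $\mathbb P\in V_\beta$. By Lemma 1.3, there is a stationary set $\mathcal B$ of small $y\prec V_\beta$ carrying $(y,\mathbb P)$-correct filters.

Regard $\mathcal B$ as a base for the *trivial* poset, and let $\mathbb T$ be the resulting tower. By Lemma 3.5 with $\mathbb R=\mathbb P$, the tower $\mathbb T$ absorbs $\mathbb P$.

By Proposition 3.7, the elements $c_\alpha$ are now dense in $\mathrm{RO}(\mathbb T)$ itself. So $G$ is generated by $\{c_\alpha:c_\alpha\in G\}$. Every limit ordinal below $\delta$ has cofinality $\omega$ or $\omega_1$ in $V[G]$, so this set is determined by $E$. This gives (1).

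These cofinalities persist in every outer model of $V[G]$ with the same $\omega_1$. Two generic filters in such a model therefore give the same $E$, and so they are equal. This gives (2).

Finally, let $i_0,i_1:\mathrm{RO}(\mathbb T)\to\mathbb C$ be complete homomorphisms with $\mathbb C\in\mathsf{SSP}$. By (2), $i_0^{-1}[K]=i_1^{-1}[K]$ for every $(V,\mathbb C)$-generic $K$. Hence $i_0=i_1$. □ (Theorem 4.2)

**Proof of Theorem 1.2.** (a) ⇒ (c): Given $\mathbb P$ and $\lambda$, apply Theorem 4.1 with a Woodin cardinal $\delta>\lambda$ such that $\mathbb P\in V_\delta$.

(c) ⇒ (b): This is trivial.

(b) ⇒ (a): This is [7, Proposition 5.5]; we recall the argument. Let $\mathbb P\in\mathsf{SSP}$ be given with $\aleph_1$ dense sets and $\aleph_1$ names for stationary sets. Take $H$, $j$ and $M$ as in (1.1) for some $\lambda\ge|\mathbb P|$, and let $g$ be the $\mathbb P$-part of $H$.

Then $j''g\in M$, and the filter it generates meets the images of the dense sets. It interprets the image of each name $\dot S$ as a superset of $\dot S^g$. The set $\dot S^g$ is stationary in $V[H]$, hence in $M$. Since $j$ acts pointwise on families of size $\aleph_1$, elementarity gives the required filter in $V$.

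(a) ⇒ (d): This is Theorem 4.2.

(d) ⇒ (a): This follows from Theorem 1.1. □ (Theorem 1.2)

## 5. Further consequences and open questions

### 5.1. Semiproper posets and the Ground Axiom

**Corollary 5.1.** *Assume that there are class many supercompact cardinals. Then Theorem 1.2 (a)–(c) remain equivalent when $\mathsf{SSP}$ is replaced in (b) and (c) by the class of semiproper posets.*

**Proof.** The argument for (b) ⇒ (a) gives the $++$ forcing axiom for semiproper posets. By Shelah [13], this implies that all stationary preserving posets are semiproper. So $\mathsf{MM}^{++}$ holds.

Conversely, assume $\mathsf{MM}^{++}$ and let $\mathbb P$ be semiproper. Take a supercompact $\kappa$ with $\mathbb P\in V_\kappa$, and put $\mathbb P^+=\mathbb P*\dot{\mathrm{Col}}(\omega_1,{<}\kappa)$. By [4], every stationary preserving poset in a $\mathbb P^+$-extension is semiproper.

Repeat the proof of Theorem 4.1 with $\beta>\kappa$. In the proof of Lemma 1.4, choose the $g_y$ to be the projections to $\mathbb P$ of $(y,\mathbb P^+)$-correct filters. By Lemma 3.5 with $\mathbb R=\mathbb P^+$, each quotient $\mathbb B^{p_0}/g$ is then a two-step iteration. The first step is a restriction of the completion of $\mathrm{Col}(\omega_1,{<}\kappa)^{V[g]}$, which is proper. The second is stationary preserving, and hence semiproper. So $\dot{\mathbb Q}$ is forced to be semiproper. □ (Corollary 5.1)

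**Corollary 5.2.** *If the existence of class many supercompact cardinals is consistent, then $\mathsf{GA}$ is consistent with $\omega_2$ being tightly Laver-gen. super almost-huge, both for stationary preserving posets and for semiproper posets.*

**Proof.** By [7, Theorem 6.3], $\mathsf{GA}$ is consistent with $\mathsf{MM}^{++}$ together with class many supercompact cardinals. Apply Theorem 1.2 and Corollary 5.1 in such a model. □ (Corollary 5.2)

In this model the $\Sigma_2$-Recurrence Axiom for these classes fails, by [7, Proposition 2.10(1)]. So the ultrahugeness in [7, Theorem 6.1], which yields that axiom, cannot be replaced by super almost-hugeness. In the other direction, [7, Corollary 6.4] shows that ultrahugeness cannot be added to the list in Theorem 1.2. For further separations of $\mathsf{MM}^{++}$ from maximality principles, see Gappo and Lietz [5].

Theorem 1.2 also gives an upper bound on consistency strength. A supercompact cardinal with class many Woodin cardinals suffices for clause (c), since $\mathsf{MM}^{++}$ can be forced from the supercompact by set forcing [4]. No almost huge cardinal is needed.

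### 5.2. Limits of the equivalence

There is no analogous theorem for proper posets. The obstruction is the one found by Foreman and Magidor [3].

**Proposition 5.3.** *Assume $\mathsf{MM}^{++}$ and that there are class many Woodin cardinals. Then $\mathsf{PFA}^{++}$ holds, but $\omega_2$ is not Laver-gen. supercompact for proper posets.*

**Proof.** The first claim is immediate. For the second, let $u_2=\sup\{(\omega_1^+)^{L[x]}:x\subseteq\omega\}$. By Woodin [16], $\mathsf{MM}$ implies $u_2=\omega_2$.

By Neeman and Zapletal [12], under our large cardinal assumption a proper extension $V[H]$ admits an elementary embedding $L(\mathbb R)^V\to L(\mathbb R)^{V[H]}$ that fixes all ordinals. So proper forcing does not change $u_2$.

If $j:V\to M\subseteq V[H]$ had critical point $\omega_2$, we would get
$$\omega_2^V<j(\omega_2)=u_2^M\le u_2^{V[H]}=\omega_2^V,$$
a contradiction. □ (Proposition 5.3)

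In Theorem 4.1 the model $M$ contains the generic filter. We have no argument that it contains the preorder on $Z$, which is computed from the stationary sets of $V$.

**Problem 5.4.** Does Theorem 1.2 remain true if $\mathbb P*\dot{\mathbb Q}\in M$ is added to (1.1)?

Our embeddings satisfy $j''\mu\in M$ for $\mu<j(\omega_2)$, but we do not obtain $j''j(\omega_2)\in M$. So the following case, raised in [7], is still open.

**Problem 5.5.** Is tight Laver-generic hugeness consistent with $\mathsf{GA}$?

Finally, the towers of Theorem 4.2 are constructed separately for each $\mathbb P$. We do not show that their embeddings can be made to cohere as $\mathbb P$ grows, and the following question remains.

**Problem 5.6** (Viale [14, Question 5.8]). Do $\mathsf{MM}^{++}$ and large cardinals make the theory of $L(\mathrm{On}^{\omega_1})$ invariant under stationary preserving forcing that preserves $\mathsf{MM}^{++}$?

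## References

[1] D. Asperó and M. Viale, Incompatible category forcing axioms, arXiv:1805.08732.

[2] M. Foreman, Ideals and generic elementary embeddings, in: *Handbook of Set Theory*, Springer (2010), 885–1147.

[3] M. Foreman and M. Magidor, Large cardinals and definable counterexamples to the continuum hypothesis, *Annals of Pure and Applied Logic* 76 (1995), 47–97.

[4] M. Foreman, M. Magidor and S. Shelah, Martin's Maximum, saturated ideals, and non-regular ultrafilters, Part I, *Annals of Mathematics* 127 (1988), 1–47.

[5] T. Gappo and A. Lietz, Separating Maximality Principles, arXiv:2508.16506.

[6] S. Fuchino, Extendible cardinals, and Laver-generic large cardinal axioms for extendibility, arXiv:2506.03572.

[7] S. Fuchino, T. Gappo and F. Parente, Generic Absoluteness Revisited, arXiv:2410.15384.

[8] S. Fuchino, A. Ottenbreit Maschio Rodrigues and H. Sakai, Strong downward Löwenheim-Skolem theorems for stationary logics, II: reflection down to the continuum, *Archive for Mathematical Logic* 60 (2021), 495–523.

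[9] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer (2003).

[10] K. Kunen, *Set Theory*, College Publications (2011).

[11] P. B. Larson, *The Stationary Tower: Notes on a Course by W. Hugh Woodin*, American Mathematical Society (2004).

[12] I. Neeman and J. Zapletal, Proper forcing and $L(\mathbb R)$, *Journal of Symbolic Logic* 66 (2001), 801–810.

[13] S. Shelah, Semiproper forcing axiom implies Martin maximum but not $\mathrm{PFA}^+$, *Journal of Symbolic Logic* 52 (1987), 360–367.

[14] M. Viale, Martin's maximum revisited, *Archive for Mathematical Logic* 55 (2016), 295–317; arXiv:1110.1181.

[15] M. Viale, Category forcings, $\mathsf{MM}^{+++}$, and generic absoluteness for the theory of strong forcing axioms, *Journal of the American Mathematical Society* 29 (2016), 675–728.

[16] W. H. Woodin, *The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal*, 2nd ed., De Gruyter (2010).
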